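\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\econst}{\mathrm{e}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Lnorm}[1]{\Vert #1 \Vert_{L_2}}
\newcommand{\Lip}[2]{\langle #1, #2 \rangle_{L_2}}

\begin{document}

\title[An Elementary Proof of Random Paving]
{An elementary proof of random paving \\ for uniformly bounded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of the Bourgain--Tzafriri theorem that a
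unit-norm matrix with small entries is paved by a random partition into a
constant number of blocks.  Earlier proofs combine decoupling and polynomial
extrapolation with either metric entropy or noncommutative Khintchine
inequalities.  The present one needs only Parseval's identity and the
Cauchy--Schwarz inequality.  It also yields a stronger statement: if the
entries of an $n \times n$ unit-norm matrix are bounded by
$\eps/(20 \log n)$, then $\lceil 16 \eps^{-2} \rceil$ random blocks reduce
the norm to $\eps$.  The number of blocks is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the paving of a matrix by a random partition of
its coordinates.  Let $\mtx{A}$ be a real or complex $n \times n$ matrix, and
write $\norm{\cdot}$ for the spectral norm.  Given a subset $\sigma$ of
$[n] = \{1, \dots, n\}$, let $\mtx{P}_\sigma$ be the orthogonal projector onto
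the coordinates in $\sigma$.  A partition $\{\sigma_1, \dots, \sigma_m\}$ of
$[n]$ is an \emph{$(m, \eps)$-paving} of $\mtx{A}$ when
$$
\norm{ \sum\nolimits_{j=1}^m \mtx{P}_{\sigma_j} \mtx{A} \mtx{P}_{\sigma_j} }
	\leq \eps \norm{\mtx{A}}.
$$
We allow empty blocks.  This is harmless for $n \geq m$, since splitting a
block never increases the left-hand side.

The Kadison--Singer problem amounts to asking whether matrices with zero
diagonal can be paved with a number of blocks that depends only on $\eps$.
Marcus, Spielman, and Srivastava showed that they can \cite{MSS15}.  It is now
known that $\mathrm{O}(\eps^{-2})$ blocks are enough \cite{RS21}, and there
are polynomial-time algorithms for the Kadison--Singer problem
\cite{EJ26,JSS26}.  In these results, the partition is adapted to the matrix.
Much earlier, Bourgain and Tzafriri \cite{BT91} had found that a matrix with
small entries is paved by a partition drawn blindly at random.  We prove their
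theorem in the following form.

\begin{thm}[Bourgain--Tzafriri, with improved constants] \label{thm:paving}
Let $\gamma > 0$ and $\eps \in (0,1)$.  Put $m = \lceil 16 \eps^{-2} \rceil$,
and assume that $\log n \geq (20/\eps)^{1/\gamma}$.  Every $n \times n$ matrix
$\mtx{A}$ with $\norm{\mtx{A}} = 1$ and
$$
\max\nolimits_{j,k} \abs{a_{jk}} \leq \frac{1}{(\log n)^{1+\gamma}}
$$
admits an $(m, \eps)$-paving.
\end{thm}

The usual statement allows
$m \leq \mathrm{C} \eps^{-\mathrm{C}/\min\{1,\gamma\}}$ blocks, so it follows
from this one.  The assertion about random partitions is contained in
Proposition~\ref{prop:principle} and Theorem~\ref{thm:main} below.

The argument in \cite{BT91} rests on a metric entropy calculation.  Tropp
\cite{Tro08} replaced that calculation with symmetrization and the scalar and
noncommutative Khintchine inequalities, following Rudelson \cite{Rud99} and
Rudelson--Vershynin \cite{RV07}.  Both proofs begin by decoupling the rows from
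the columns.  Both first treat a random set of coordinates whose density tends
to zero, and they extrapolate to constant density with V.~A.~Markov's
inequality for the coefficients of a polynomial.

We use none of these tools, and we work at constant density throughout.  The
idea is to expand a random vector in orthogonal polynomials $\chi_S$ of the
variables that select the coordinates.  If the vector is supported on the
selected coordinates, then, up to a small error, the coefficient of $\chi_S$ is
supported on the set $S$.  On a vector of low degree, the matrix therefore acts
essentially through its \emph{small} principal submatrices, and the bound on
the entries controls these directly.

Let us record what is borrowed.  The passage from moments to pavings comes from
\cite{BT91,Tro08}, and those papers also exploit the low degree of a trace
moment, although in the density rather than in the selectors.  The polynomials
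$\chi_S$ form the standard biased Fourier basis \cite[Sec.~8.4]{OD14}.  The
strategy of bounding a trace moment by letting the random matrix act on
polynomials of low degree appears in the work of Heidary on sparse embeddings
\cite{Hei26} and in the work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti,
and Wang on Gaussian series \cite{BKNPW26}.  These are the closest relatives of
our method.  The contribution here is Proposition~\ref{prop:step}, which makes
the strategy work for random principal submatrices.  No result from the papers
just cited is needed in the proof.

\section{Problem Simplification}

A single reduction is required.  For $\delta \in (0,1)$, let
$\xi_1, \dots, \xi_n$ be independent 0--1 random variables with mean $\delta$,
and define the random projector $\mtx{R}_\delta = \diag(\xi_1, \dots, \xi_n)$.

\begin{prop}[From Moments to Pavings] \label{prop:principle}
Let $m \geq 2$ and $p > 0$.  Place each element of $[n]$ in one of the blocks
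$\sigma_1, \dots, \sigma_m$, independently and uniformly at random.  For every
$n \times n$ matrix $\mtx{A}$,
$$
\Expect \norm{ \sum\nolimits_{j=1}^m
	\mtx{P}_{\sigma_j} \mtx{A} \mtx{P}_{\sigma_j} }^p
	\leq m \Expect \norm{ \mtx{R}_{1/m} \mtx{A} \mtx{R}_{1/m} }^p.
$$
\end{prop}

\begin{proof}
The matrix on the left is block diagonal, so the $p$th power of its norm is at
most $\sum_j \Vert \mtx{P}_{\sigma_j} \mtx{A} \mtx{P}_{\sigma_j} \Vert^p$.
Each $\mtx{P}_{\sigma_j}$ has the same distribution as $\mtx{R}_{1/m}$.
\end{proof}

\section{The Main Result}

It remains to estimate the moments of a random principal submatrix.

\begin{thm} \label{thm:main}
Let $\eps \in (0,1)$ and $n \geq 3$.  Consider an $n \times n$ matrix
$\mtx{A}$ with $\norm{\mtx{A}} \leq 1$ and
\begin{equation} \label{eqn:entries}
\max\nolimits_{j,k} \abs{a_{jk}} \leq \frac{\eps}{20 \log n}.
\end{equation}
If $0 < \delta \leq \eps^2/16$ and $p = 2 \lceil \log n \rceil$, then
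$$
\left( \Expect \norm{ \mtx{R}_\delta \mtx{A} \mtx{R}_\delta }^p \right)^{1/p}
	\leq \delta^{1/p} \eps \leq \eps.
$$
\end{thm}

This contains the main result of \cite[Sec.~3]{Tro08}, which bounds the same
moment by $\eps$ for large $n$, with entries at most $(\log n)^{-1-\gamma}$ and
$\delta = 1/m$ for some $m \leq (0.01\eps)^{-2(1+\gamma)/\gamma}$.  Indeed,
such entries satisfy \eqref{eqn:entries} as soon as
$\log n \geq (20/\eps)^{1/\gamma}$, and we may take
$m = \lceil 16\eps^{-2} \rceil \leq (0.01\eps)^{-2}$ for every $\gamma$.

Two examples show that the orders of magnitude are correct.  The unitary
Fourier matrix has entries of modulus $n^{-1/2}$.  Any partition into $m$
blocks has a block of size at least $n/m$, and the columns of the corresponding
submatrix have norm at least $m^{-1/2}$.  Thus $m \geq \eps^{-2}$ is necessary.
Next, for fixed $\delta$ and large $n$, there are unit-norm matrices with
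entries at most $2\log(1/\delta)/\log n$ for which
$\Expect \norm{\mtx{R}_\delta \mtx{A} \mtx{R}_\delta} \geq 1/2$
\cite[Ex.~2.2]{BT91}.  So the order $1/\log n$ in \eqref{eqn:entries} cannot be
increased.

\begin{proof}[Proof of Theorem~\ref{thm:paving} from Theorem~\ref{thm:main}]
The assumption on $n$ gives both $n \geq 3$ and \eqref{eqn:entries}.  Apply
Theorem~\ref{thm:main} with $\delta = 1/m$.  By
Proposition~\ref{prop:principle}, the random partition satisfies
$$
\Expect \norm{ \sum\nolimits_{j=1}^m
	\mtx{P}_{\sigma_j} \mtx{A} \mtx{P}_{\sigma_j} }^p
	\leq m \delta \eps^p = \eps^p.
$$
Some realization is therefore an $(m,\eps)$-paving.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The argument has three steps.  The one supporting estimate is proved in
Section~\ref{sec:step}.  Abbreviate $\mtx{R} = \mtx{R}_\delta$ and
$\mu = \max_{j,k} \abs{a_{jk}}$, and let $q$ be a positive integer.

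By a \emph{random vector} we mean a $\mathbb{C}^n$-valued function of
$\xi_1, \dots, \xi_n$.  It has \emph{degree at most $d$} if each of its
coordinates is a polynomial of total degree at most $d$ in these variables.
For random vectors, we use the inner product and norm
$$
\Lip{\vct{f}}{\vct{g}} = \Expect \langle \vct{f}, \vct{g} \rangle
\qquad\text{and}\qquad
\Lnorm{\vct{f}} = \bigl( \Expect \norm{\vct{f}}_2^2 \bigr)^{1/2}.
$$

\subsection{Step 1: Reduction to Random Vectors}

Put $\mtx{A}_k = \mtx{A}$ for odd $k$ and $\mtx{A}_k = \mtx{A}^*$ for even $k$.
Define
$$
\mtx{X} = \mtx{R}\mtx{A}\mtx{R}
\qquad\text{and}\qquad
\mtx{Y} = (\mtx{R}\mtx{A}_q) \cdots (\mtx{R}\mtx{A}_2)(\mtx{R}\mtx{A}_1)\mtx{R}.
$$
Since $\mtx{R}^2 = \mtx{R}$, we have $\mtx{Y}^*\mtx{Y} = (\mtx{X}^*\mtx{X})^q$.
Writing $\mathbf{e}_j$ for the standard basis vectors, we obtain
\begin{equation} \label{eqn:trace}
\Expect \norm{\mtx{X}}^{2q}
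	\leq \Expect \trace (\mtx{X}^*\mtx{X})^q
	= \sum\nolimits_{j=1}^n \Lnorm{ \mtx{Y}\mathbf{e}_j }^2.
\end{equation}

\subsection{Step 2: Effect of One Multiplication}

Each factor $\mtx{R}\mtx{A}_k$ in $\mtx{Y}$ acts on a vector that has low
degree and is supported on the selected coordinates.  The next result shows
that such a vector must shrink when $\delta$ and $\mu$ are small.

\begin{prop}[Multiplication Estimate] \label{prop:step}
Assume that $\norm{\mtx{A}} \leq 1$ and that the entries of $\mtx{A}$ have
modulus at most $\mu$.  If a random vector $\vct{f}$ has degree at most $d$ and
satisfies $\mtx{R}\vct{f} = \vct{f}$, then
$$
\Lnorm{ \mtx{R}\mtx{A}\vct{f} }
	\leq \bigl( 2\sqrt{\delta} + d\mu \bigr) \Lnorm{\vct{f}}.
$$
\end{prop}

The hypotheses on $\mtx{A}$ pass to $\mtx{A}^*$, so the estimate holds for each
$\mtx{A}_k$.

\subsection{Step 3: Iteration}

Fix $j$, and consider the sequence
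$$
\vct{f}_0 = \mtx{R}\mathbf{e}_j
\qquad\text{and}\qquad
\vct{f}_k = \mtx{R}\mtx{A}_k \vct{f}_{k-1}
\quad\text{for $k = 1, \dots, q$}.
$$
It starts with $\Lnorm{\vct{f}_0}^2 = \delta$ and ends with
$\vct{f}_q = \mtx{Y}\mathbf{e}_j$.  Each $\vct{f}_k$ has degree at most $k+1$
and satisfies $\mtx{R}\vct{f}_k = \vct{f}_k$.  Apply
Proposition~\ref{prop:step} with $d = q$ to $\vct{f}_0, \dots, \vct{f}_{q-1}$
in turn, and insert the result into \eqref{eqn:trace}.  We reach
\begin{equation} \label{eqn:moment}
\Expect \norm{ \mtx{R}\mtx{A}\mtx{R} }^{2q}
	\leq \delta n \bigl( 2\sqrt{\delta} + q\mu \bigr)^{2q}.
\end{equation}

Now choose $q = \lceil \log n \rceil$, so that $p = 2q$ and
$n^{1/p} \leq \sqrt{\econst} < 5/3$.  Because $n \geq 3$, we have
$q \leq 2 \log n$, and \eqref{eqn:entries} gives $q\mu \leq \eps/10$.  Finally,
$2\sqrt{\delta} \leq \eps/2$.  Take the $p$th root of \eqref{eqn:moment} to
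conclude that
$$
\left( \Expect \norm{ \mtx{R}\mtx{A}\mtx{R} }^p \right)^{1/p}
	\leq \delta^{1/p} \cdot \frac{5}{3}
		\left( \frac{\eps}{2} + \frac{\eps}{10} \right)
	= \delta^{1/p} \eps.
$$
This proves Theorem~\ref{thm:main}.

\section{Proof of Multiplication Estimate} \label{sec:step}

The $2^n$ products
$$
\chi_S = \prod\nolimits_{j \in S}
	\frac{\xi_j - \delta}{\sqrt{\delta(1-\delta)}},
\qquad S \subseteq [n],
$$
are orthonormal by independence, so they form a basis for the scalar functions
of $\xi_1, \dots, \xi_n$.  Every random vector therefore has an expansion
$\vct{h} = \sum_S \chi_S \, \vct{h}_S$ with deterministic coefficients
$\vct{h}_S \in \mathbb{C}^n$, and Parseval's identity reads
$\Lip{\vct{h}}{\vct{h}'} = \sum_S \langle \vct{h}_S, \vct{h}'_S \rangle$.
If $\vct{h}$ has degree at most $d$, then $\vct{h}_S = \vct{0}$ for
$\abs{S} > d$, because $\chi_S$ is orthogonal to every monomial that omits a
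variable indexed by $S$.

Restrict each coefficient to the set that indexes it:
$$
\vct{h}^\sharp = \sum\nolimits_S \chi_S \, \mtx{P}_S \vct{h}_S.
$$
Parseval's identity gives $\Lnorm{\vct{h}^\sharp} \leq \Lnorm{\vct{h}}$.  For a
vector supported on the selected coordinates, we can compute exactly how much
has been discarded.

\begin{lemma} \label{lem:local}
If $\mtx{R}\vct{h} = \vct{h}$, then
$\Lnorm{\vct{h} - \vct{h}^\sharp} = \sqrt{\delta} \, \Lnorm{\vct{h}}$.
\end{lemma}

\begin{proof}
Let $h(j)$ be the $j$th coordinate of $\vct{h}$.  The $j$th coordinate of
$\vct{h} - \vct{h}^\sharp$ consists of the terms in the expansion of $h(j)$
with $j \notin S$.  In other words, it equals $\Expect_j h(j)$, where
$\Expect_j$ averages over $\xi_j$ alone.  By hypothesis, $h(j)$ vanishes when
$\xi_j = 0$, so $h(j) = \xi_j u$ for a function $u$ of the other variables.
Hence
$$
\Expect \abs{ \Expect_j h(j) }^2
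	= \delta^2 \Expect \abs{u}^2
	= \delta \Expect \abs{h(j)}^2.
$$
Sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Set $\vct{g} = \mtx{R}\mtx{A}\vct{f}$.  Since $\mtx{R}\vct{g} = \vct{g}$, we
can write
$$
\Lnorm{\vct{g}}^2
	= \Lip{\mtx{A}\vct{f}}{\vct{g}}
	= \Lip{\mtx{A}(\vct{f} - \vct{f}^\sharp)}{\vct{g}}
	+ \Lip{\mtx{A}\vct{f}^\sharp}{\vct{g} - \vct{g}^\sharp}
	+ \Lip{\mtx{A}\vct{f}^\sharp}{\vct{g}^\sharp}.
$$
Lemma~\ref{lem:local} applies to both $\vct{f}$ and $\vct{g}$.  Together with
$\norm{\mtx{A}} \leq 1$, it shows that each of the first two terms has modulus
at most $\sqrt{\delta}\,\Lnorm{\vct{f}} \Lnorm{\vct{g}}$.

The third term involves only small submatrices.  Bounding the spectral norm by
the Frobenius norm, we have
$\norm{\mtx{P}_S \mtx{A} \mtx{P}_S} \leq \abs{S}\mu$.  Parseval's identity and
the Cauchy--Schwarz inequality now yield
$$
\bigl\vert \Lip{\mtx{A}\vct{f}^\sharp}{\vct{g}^\sharp} \bigr\vert
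	= \Bigl\vert \sum\nolimits_{\abs{S} \leq d}
		\langle \mtx{P}_S \mtx{A} \mtx{P}_S \vct{f}_S, \vct{g}_S \rangle
		\Bigr\vert
	\leq d\mu \, \Lnorm{\vct{f}} \Lnorm{\vct{g}}.
$$
Altogether,
$\Lnorm{\vct{g}}^2 \leq (2\sqrt{\delta} + d\mu) \Lnorm{\vct{f}} \Lnorm{\vct{g}}$,
and the proposition follows.
\end{proof}

\begin{thebibliography}{BKNPW26}

\bibitem[BKNPW26]{BKNPW26}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
\newblock Matrix concentration and equivalent operators on {F}ock spaces.
\newblock arXiv:2610.01982, 2026.

\bibitem[BT91]{BT91}
J.~Bourgain and L.~Tzafriri.
\newblock On a problem of {K}adison and {S}inger.
\newblock {\em J. reine angew. Math.}, 420:1--43, 1991.

\bibitem[EJ26]{EJ26}
E.~Ezeunala and H.~Jiang.
\newblock {K}adison--{S}inger in deterministic polynomial time.
\newblock arXiv:2609.17266, 2026.

\bibitem[Hei26]{Hei26}
D.~Heidary.
\newblock {S}parse{S}tack is an optimal oblivious subspace embedding.
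\newblock arXiv:2609.02978, 2026.

\bibitem[JSS26]{JSS26}
A.~Jadbabaie, A.~Saberi, and S.~Sra.
\newblock {K}adison--{S}inger partitions and {B}ilu--{L}inial graph signings in
  polynomial time.
\newblock arXiv:2609.23855, 2026.

\bibitem[MSS15]{MSS15}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
\newblock Interlacing families {II}: {M}ixed characteristic polynomials and the
  {K}adison--{S}inger problem.
\newblock {\em Ann. of Math.}, 182(1):327--350, 2015.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge Univ. Press, 2014.

\bibitem[RS21]{RS21}
M.~Ravichandran and N.~Srivastava.
\newblock Asymptotically optimal multi-paving.
\newblock {\em Int. Math. Res. Not.}, 2021(14):10908--10940, 2021.

\bibitem[Rud99]{Rud99}
M.~Rudelson.
\newblock Random vectors in the isotropic position.
\newblock {\em J. Functional Anal.}, 164:60--72, 1999.

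\bibitem[RV07]{RV07}
M.~Rudelson and R.~Vershynin.
\newblock Sampling from large matrices: {A}n approach through geometric
  functional analysis.
\newblock {\em J. Assoc. Comput. Mach.}, 54(4), Art.~21, 2007.

\bibitem[Tro08]{Tro08}
J.~A. Tropp.
\newblock The random paving property for uniformly bounded matrices.
\newblock {\em Studia Math.}, 185(1):67--82, 2008.
\newblock arXiv:math/0612070.

\end{thebibliography}

\end{document}
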